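\documentclass[11pt]{amsart}
\usepackage[paper=a4paper,text={147mm,230mm},centering]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[bookmarks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmx}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Fl}{\mathcal{F}\ell}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\mm}{\mathfrak{m}}
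\newcommand{\nn}{\mathfrak{n}}
\newcommand{\yy}{\mathsf{y}}
\newcommand{\UU}{\mathrm{U}}

\begin{document}

\title[Displacement energy of Gelfand--Zeitlin fibers]{On the displacement energy of Gelfand--Zeitlin fibers in two-step flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the displacement energy of every Gelfand--Zeitlin fiber of the two-step flag variety $\Fl(1,n;n+1)$, for all $n\geq 2$ and all Kirillov--Kostant--Souriau forms. Below this energy, every Lagrangian fiber, torus or not, satisfies the sharp Arnold bound. In an arbitrary partial flag variety of type $A$, we prove the same for all torus fibers outside a finite union of hyperplanes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Extending Floer's work on Lagrangian intersections, Chekanov \cite{Che} proved that moving a closed Lagrangian submanifold off itself costs a positive amount of energy. The least cost is the following invariant.

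\begin{definition}
The \emph{Hofer norm} $\|\phi\|$ of a Hamiltonian diffeomorphism is the infimum of $\int_0^1(\max H_\tau-\min H_\tau)\,d\tau$ over the Hamiltonians generating $\phi$. The \emph{displacement energy} of a compact set $K$ is
$$
e(K)\coloneqq\inf\{\|\phi\| \mid \phi(K)\cap K=\emptyset\}\in[0,\infty].
$$
Thus $K$ is non-displaceable exactly when $e(K)=\infty$.
\end{definition}

To compute $e(K)$, one has to match a Floer-theoretic lower bound with an explicit isotopy. For many toric fibers this can be done with McDuff's probes \cite{McD}, see Brendel \cite{Bre}. Lower bounds beyond Chekanov's come from torsion in Floer cohomology \cite{FOOO,FOOOpoly}.

A partial flag variety carries the Gelfand--Zeitlin (GZ) system \cite{GS}, some of whose Lagrangian fibers are not tori \cite{CKOfib}. Nishinou--Nohara--Ueda \cite{NNU} computed the potential function of the torus fibers and showed that one of them is non-displaceable. In $\Fl(1,2;3)$, the non-displaceable fibers were determined by Pabiniak \cite{Pab} and Cho--Kim--Oh \cite{CKObulk}. For the $S^3$-fiber there, Nohara--Ueda \cite{NU} computed the torsion of the Floer cohomology and Sun \cite{Sun} estimated the displacement energy.

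Our starting point is a theorem of Kim \cite{Kim}. It says that the monotone $\Fl(1,n;n+1)$, $n\geq3$, has a segment of non-displaceable GZ tori which ends at a non-displaceable fiber $S^3\times T^{2n-4}$. In other words, it gives the value of $e$ along one segment in a polytope of dimension $2n-1$. Kim asks for a classification of the non-displaceable GZ fibers, and we consider the quantitative form of that question.

\begin{question}\label{question}
What is the displacement energy of a Gelfand--Zeitlin fiber?
\end{question}

For the GZ system on the three-dimensional quadric, the same question is discussed by Brendel--Piccirilli \cite{BPquad}. We answer it completely for $\Fl(1,n;n+1)$, with no monotonicity assumption.

\begin{thmx}[Theorem~\ref{thm_main}]
Let $n\geq2$ and $a,b>0$, and let $\OO_\lambda\simeq\Fl(1,n;n+1)$ be the coadjoint orbit of $\lambda=(a,0,\dots,0,-b)$. For every point $\uu$ of the GZ polytope, the fiber $L(\uu)$ has displacement energy
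$$
e(L(\uu))=E(\uu),
$$
where $E$ is the explicit piecewise linear function of Definition~\ref{def_E}. If $L(\uu)$ is Lagrangian, $\|\phi\|<E(\uu)$, and $\phi(L(\uu))$ is transversal to $L(\uu)$, then they meet in at least $\dim H^*(L(\uu);\C)$ points. This bound is attained.
\end{thmx}

The function $E$ is discontinuous, and it can be finite and yet much larger than the least area of a holomorphic disk. Kim's segment is the first of $n-1$ segments forming the locus $E=\infty$ in the monotone case, see Corollary~\ref{cor_infinite}.

Part of the argument works for every coadjoint orbit of a unitary group.

\begin{thmx}[Theorem~\ref{thm_general}]
In any partial flag variety of type $A$ with any Kirillov--Kostant--Souriau form, every GZ torus fiber over an interior point $\uu$ satisfies $e(L(\uu))\geq E_0(\uu)$, with $E_0$ given by~\eqref{eq_E0}. Equality holds outside an explicit finite union of hyperplanes.
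\end{thmx}

The hyperplanes cannot be ignored (Example~\ref{example}). For other flag varieties we do not compute the energy on these hyperplanes or over the boundary of the polytope, so Question~\ref{question} remains open in that generality.

The upper bounds come from three constructions. The first is a probe that works through non-torus fibers. The second uses a $\UU(2)$-action; a non-abelian version of probes also appears in \cite{BPou}. The third reshapes the fiber inside a reduced surface before the second is applied.

For the lower bounds, Kim's method of approximating a non-torus fiber by tori is not sufficient (Remark~\ref{rem_limit}). We compute the Floer theory of the fibers $S^{2m-1}\times T^{2n-2m}$ directly, stopping the degeneration in stages of \cite{NNU} before the sphere collapses. We then deform by a cochain of degree $2m-1$, in the spirit of the point-like bounding chains of Solomon--Tukachinsky \cite{ST}. Its obstructions vanish because a Koszul complex is exact.

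\section{Preliminaries}

In this section, we fix conventions and state the results from the literature that we use.

\subsection{Gelfand--Zeitlin systems}

For $\lambda=(\lambda_1\geq\dots\geq\lambda_N)$, let $\OO_\lambda$ be the set of Hermitian matrices with spectrum $\lambda$. We normalize its symplectic form $\omega$ so that the orbit of $\mathrm{diag}(1,0)$ has area one. The leading $k\times k$ submatrix $A^{(k)}$ of $A\in\OO_\lambda$ is a moment map for the action of $\UU(k)$. Let $\Phi_{i,j}(A)$ be the $i$-th largest eigenvalue of $A^{(i+j-1)}$. These functions form the GZ system $\Phi_\lambda$. Its image is the polytope $\Delta_\lambda$ defined by
$$
u_{i,j+1}\geq u_{i,j}\geq u_{i+1,j}\quad(i+j\leq N),\qquad u_{i,N+1-i}=\lambda_i .
$$
Each fiber $L(\uu)\coloneqq\Phi_\lambda^{-1}(\uu)$ is a closed connected isotropic submanifold \cite{CKOfib}. Over the interior of $\Delta_\lambda$, the fibers are Lagrangian tori and the non-constant $\Phi_{i,j}$ are action variables of period one \cite{GS}.

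Set $u_{0,j}\coloneqq+\infty$ and $u_{i,0}\coloneqq-\infty$. For $\nu=(i,j)$ with $i+j\leq N$, we call $u_{i,j+1},u_{i-1,j}$ the \emph{upper neighbors} and $u_{i+1,j},u_{i,j-1}$ the \emph{lower neighbors} of $u_\nu$. The numbers
$$
\ell^+_\nu\coloneqq\min\{u_{i,j+1},u_{i-1,j}\}-u_{i,j},\qquad
\ell^-_\nu\coloneqq u_{i,j}-\max\{u_{i+1,j},u_{i,j-1}\}
$$
measure how far $u_\nu$ alone can move up or down in $\Delta_\lambda$. Both vanish if $\Phi_\nu$ is constant. The anti-symplectic map $A\mapsto-A$ preserves displacement energies and exchanges upper and lower neighbors. We refer to it as \emph{the symmetry}.

\subsection{The two-step flag varieties}

Let $N=n+1\geq3$ and $\lambda=(a,0,\dots,0,-b)$ with $a,b>0$. Up to adding a scalar matrix, this gives every Kirillov--Kostant--Souriau form on $\Fl(1,n;n+1)$. The form is monotone exactly when $a=b$.

Regard $\CP^n\times\CP^n$ as the reduction of $\C^N\times\C^N\ni(p,q)$ at $\|p\|^2=a$, $\|q\|^2=b$. The action $(p,q)\mapsto(gp,\bar gq)$ of $\UU(N)$ has the moment map
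\begin{equation}\label{eq_pq}
A(p,q)=\left(p_i\bar p_j-\bar q_iq_j\right)_{i,j},
\end{equation}
which identifies the hypersurface $\sum p_kq_k=0$ with $\OO_\lambda$.

The non-constant coordinates on $\Delta_\lambda$ are $u_{1,k}$ and $u_{k,1}$ for $k\leq n$. Put $x_0=y_0=0$ and, for $1\leq k\leq N$,
$$
x_k\coloneqq\max\{u_{1,k},0\},\quad y_k\coloneqq\max\{-u_{k,1},0\},\quad
s_k\coloneqq x_k-x_{k-1},\quad r_k\coloneqq y_k-y_{k-1}.
$$
On $L(\uu)$, the matrix $A^{(k)}$ has spectrum $(x_k,0,\dots,0,-y_k)$ for $k\geq2$, and $A_{kk}=s_k-r_k$ for all $k$. The symmetry exchanges $(a,x_k,s_k)$ with $(b,y_k,r_k)$. Let
$$
m=m(\uu)\coloneqq\max\{k\geq0\mid x_k=y_k=0\}\in\{0,\dots,n\}.
$$
By \cite{CKOfib}, see also \cite[Section 2.4]{Kim}, the fiber $L(\uu)$ is Lagrangian if and only if $s_k,r_k>0$ for all $k\geq\max\{2,m+1\}$. In that case, $\uu$ is an interior point if $m\leq1$, and $L(\uu)\simeq S^{2m-1}\times T^{2n-2m}$ if $m\geq1$.

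\subsection{Lagrangian Floer theory}\label{sec_floer}

Let $\Lambda$ be the Novikov field over $\C$ with parameter $T$, valuation ring $\Lambda_0$ and maximal ideal $\Lambda_+$. Let $L$ be a Lagrangian submanifold of a closed symplectic manifold $X$, and let $J$ be a compatible almost complex structure. In this paper $L$ is always a product of odd-dimensional spheres. Hence $L$ is spin, and $H\coloneqq H^*(L;\C)$ is an exterior algebra, realized by the harmonic forms of a product metric.

The canonical model of the de Rham version of Floer theory consists of operations $\mm_{k,\beta}\colon H^{\otimes k}\to H$, for $\beta\in H_2(X,L;\Z)$, with the following properties. See \cite{FOOO}, \cite[Sections 10 and 13]{Fuk} and \cite{Yuan}.
\begin{enumerate}
\item[(a)] The operations satisfy the $A_\infty$-relations with strict unit $1$. The operation $\mm_{k,\beta}$ has degree $2-k-\mu(\beta)$, where $\mu$ is the Maslov index. It vanishes unless $\beta$ is a sum of classes of $J$-holomorphic disks and spheres.
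\item[(b)] Up to the usual sign, $\mm_{2,0}$ is the cup product. The other $\mm_{k,0}$ vanish, since harmonic forms on $L$ are closed under the wedge product.
\item[(c)] (Divisor axiom) For $\theta\in H^1$ and $\bb\in H^{\mathrm{odd}}$,
$$
\sum_{i=0}^k\mm_{k+1,\beta}(\bb^{\otimes i},\theta,\bb^{\otimes(k-i)})=\langle\theta,\partial\beta\rangle\,\mm_{k,\beta}(\bb^{\otimes k}).
$$
\end{enumerate}

A \emph{weight} is a homomorphism $\rho\colon H_2(X,L;\Z)\to\Lambda\setminus\{0\}$ such that $\rho(\beta)$ has valuation $\omega(\beta)$. Choosing a weight amounts to choosing a bulk parameter of degree two and a rank one local system, both over $\Lambda_0$, as in \cite{Cho,FOOOtoric}. We put $\mm_k\coloneqq\sum_\beta\rho(\beta)\mm_{k,\beta}$. For $\bb\in H^{\mathrm{odd}}\otimes\Lambda_+$, let $\mm^\bb_k$ be obtained by inserting $\bb$ in all possible ways. If $\mm_0^\bb\in\Lambda_0\cdot1$, then $\bb$ is a \emph{weak bounding cochain}. In this case $\mm_1^\bb$ is a differential on $H\otimes\Lambda_0$ and a derivation of $\mm_2^\bb$.

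\begin{theorem}[{\cite[Theorem J]{FOOO}, \cite[Section 6]{FOOOpoly}}]\label{thm_J}
Let $\bb$ be a weak bounding cochain, and write the cohomology of $\mm_1^\bb$ as $\Lambda_0^{f}\oplus\bigoplus_i\Lambda_0/T^{c_i}\Lambda_0$. If $\phi(L)$ is transversal to $L$, then
$$
\#(L\cap\phi(L))\geq f+2\,\#\{i\mid c_i\geq\|\phi\|\}.
$$
\end{theorem}

For $E\in(0,\infty]$, we call $L$ \emph{$E$-rigid} if $\#(L\cap\phi(L))\geq\dim H$ whenever $\|\phi\|<E$ and the intersection is transversal. This implies $e(L)\geq E$. A congruence modulo $T^\infty$ means an equality.

\begin{lemma}\label{lem_criterion}
Let $\bb$ be a weak bounding cochain. Suppose that $\mm_1^\bb$ vanishes modulo $T^E$ on some elements of $H\otimes\Lambda_0$ whose reductions modulo $\Lambda_+$ generate the ring $H$. Then $L$ is $E$-rigid.
\end{lemma}

\begin{proof}
The unit and the iterated $\mm_2^\bb$-products of these elements span $H\otimes\Lambda_0$. The Leibniz rule gives $\mm_1^\bb\equiv0$ modulo $T^E$. Therefore every $c_i$ is at least $E$, and $f+2\,\#\{i\}=\dim H$.
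\end{proof}

\section{Main results}

We now state the formulas. We begin with an arbitrary $\lambda$. With the convention $\min\emptyset=\infty$, set
\begin{equation}\label{eq_E0}
E_0(\uu)\coloneqq\min\left\{\min\{\ell^+_\nu,\ell^-_\nu\}\;\middle|\;\ell^+_\nu\neq\ell^-_\nu\right\}.
\end{equation}
An interior point $\uu$ is called \emph{untied} if, for each non-constant coordinate, its two upper neighbors are distinct and its two lower neighbors are distinct. The other interior points lie on finitely many hyperplanes of the form $u_{i,j}=u_{i+1,j+1}$.

\begin{theorem}\label{thm_general}
Let $\lambda$ be arbitrary and let $\uu$ be an interior point of $\Delta_\lambda$. Then $L(\uu)$ is $E_0(\uu)$-rigid. If $\uu$ is untied, then $e(L(\uu))=E_0(\uu)$.
\end{theorem}

For $\Fl(1,n;n+1)$, an interior point is untied exactly when $u_{1,1}\neq0$, that is, when $m=0$. The pairs $\{\ell^+_\nu,\ell^-_\nu\}$ that enter~\eqref{eq_E0} are
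$$
\{u_{1,2}-u_{1,1},\,u_{1,1}-u_{2,1}\},\qquad\{s_k,s_{k+1}\},\qquad\{r_k,r_{k+1}\}\qquad(2\leq k\leq n).
$$

\begin{definition}\label{def_E}
Let $\lambda=(a,0,\dots,0,-b)$ and $\uu\in\Delta_\lambda$. If $L(\uu)$ is not Lagrangian, set $E(\uu)\coloneqq0$. Otherwise, define $E(\uu)$ as follows.
\begin{enumerate}
\item If $m=0$, then $E(\uu)\coloneqq E_0(\uu)$.
\item If $m\geq1$ and $s_{m+1}\neq r_{m+1}$, then $E(\uu)\coloneqq\min\{s_k,r_k\mid m+1\leq k\leq N\}$.
\item If $m\geq1$ and $s_{m+1}=r_{m+1}$, then $E(\uu)\coloneqq\min\{s_k,r_k\mid m+2\leq k\leq N\}$, except in the next case.
\item If $m\geq1$, $s_{m+1}=r_{m+1}$, and all $s_k,r_k$ with $k\geq m+2$ equal one number $s\geq s_{m+1}$, then $E(\uu)\coloneqq\infty$. This includes the case $m=n$, $a=b$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm_main}
Let $n\geq2$, $a,b>0$ and $\lambda=(a,0,\dots,0,-b)$. Then $e(L(\uu))=E(\uu)$ for every $\uu\in\Delta_\lambda$, and every Lagrangian fiber $L(\uu)$ is $E(\uu)$-rigid.
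\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm_general} and~\ref{thm_main}]
The upper bounds are Lemma~\ref{lem_probe} and Proposition~\ref{prop_upper}. Rigidity, and hence the lower bounds, are Propositions~\ref{prop_tori}, \ref{prop_mone} and~\ref{prop_nontorus}.
\end{proof}

The intersection bound is $2^{2n-1}$ for tori and $2^{2n-2m+1}$ for $m\geq2$. It is attained by pushing the fiber along the differential of a small perfect Morse function.

\begin{corollary}\label{cor_infinite}
If $a=b$, the non-displaceable fibers are those over the broken line
$$
u_{1,k}=-u_{k,1}=\max\{0,\,a-(n+1-k)s\}\quad(1\leq k\leq n),\qquad a/n\leq s\leq a.
$$
If $a\neq b$, exactly one fiber is non-displaceable, and it is a torus.
\end{corollary}

\begin{proof}
Case (4) forces $a=b$ and describes the broken line. In case (1), assume by the symmetry that $u_{1,1}>0$. Then $E_0=\infty$ means that $r_k=b/n$ and $s_k=b/n+u_{1,1}$ for all $k\geq2$. This forces $u_{1,1}=(a-b)/(n+1)$ and determines $\uu$.
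\end{proof}

The segment in \cite{Kim} is the part $a/n\leq s\leq a/(n-1)$.

\begin{example}\label{example}
(i) The Lagrangian sphere $S^{2n-1}$ has displacement energy $\min\{a,b\}$ if $a\neq b$.

(ii) Let $a=b$ and $2\leq m\leq n-1$. The monotone fiber $S^{2m-1}\times T^{2n-2m}$ of \cite{CK} has $s_{m+1}=r_{m+1}=ma/n$ and $s_k=r_k=a/n$ for $k\geq m+2$. Its displacement energy is $a/n$.

(iii) Let $n=2$, $a<b$, $u_{1,1}=0$ and $u_{1,2}=-u_{2,1}=t$ with $0<t<a/2$. This torus bounds holomorphic disks of area $t$, and $E_0=t$. Its displacement energy is $a-t$.
\end{example}

\begin{remark}\label{rem_limit}
Suppose that $L(\uu)$ is Lagrangian with $m\geq3$. At interior points close to $\uu$, the gap $s_m$ is small while $s_{m+1}$ is not. By Theorem~\ref{thm_main}, the energies of these tori tend to zero. Hence no positive lower bound for $e(L(\uu))$ follows by approximation with GZ tori.
\end{remark}

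\section{Displacing Gelfand--Zeitlin fibers}

This section proves the upper bounds. We use the following elementary fact \cite[Section 5.5]{HZ}. Let $\varepsilon>0$. A closed disk of area $c$ inside an open disk of area greater than $2c$ is displaced by a compactly supported Hamiltonian $G_\tau$ with $0\leq G_\tau\leq c+\varepsilon$.

Our first lemma adapts McDuff's probes \cite{McD} to points near which there is no toric structure.

\begin{lemma}\label{lem_probe}
Let $\lambda$ and $\uu\in\Delta_\lambda$ be arbitrary. If $\ell^+_\nu<\ell^-_\nu$ and the upper neighbors of $u_\nu$ are distinct, then $e(L(\uu))\leq\ell^+_\nu$. If $\ell^-_\nu<\ell^+_\nu$ and the lower neighbors are distinct, then $e(L(\uu))\leq\ell^-_\nu$.
\end{lemma}

\begin{proof}
By the symmetry, it suffices to prove the first statement. Let $\nu=(i,j)$ and $k=i+j-1$. Let $\chi_r$ be the characteristic polynomial of $A^{(r)}$, with $\chi_0=1$. We regard $t\coloneqq\Phi_\nu$, its upper neighbors $h\leq h'$, and its larger lower neighbor $g$ as functions on $\OO_\lambda$. The open set $\Omega\coloneqq\{g<t,\ h<h'\}$ contains $L(\uu)$.

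By interlacing, on $\Omega$ the only root of $\chi_k$ in the interval $(g,h')$ is $t$, and the only root of $\chi_{k-1}\chi_{k+1}$ there is $h$. Both roots are simple. So $t$, $h$, and the spectral projection $\Pi$ of $A^{(k)}$ for $t$ are smooth on $\Omega$.

Let $\xi\coloneqq(A_{1,k+1},\dots,A_{k,k+1})^{\mathsf T}$ and let $\zeta$ be the last entry of $\Pi\xi$. We have
$$
\frac{\chi_{k-1}(X)}{\chi_k(X)}=\big((X-A^{(k)})^{-1}\big)_{kk},\qquad
\frac{\chi_{k+1}(X)}{\chi_k(X)}=X-A_{k+1,k+1}-\xi^*(X-A^{(k)})^{-1}\xi .
$$
Since $\Pi$ has rank one, taking residues at $X=t$ gives
$$
|\zeta|^2=\Pi_{kk}\cdot\xi^*\Pi\xi=-\frac{\chi_{k-1}(t)\chi_{k+1}(t)}{\chi_k'(t)^2}=(h-t)\,\gamma .
$$
Here $\gamma$ is smooth on $\Omega$ and depends only on $\Phi_\lambda$. It is positive, because the number of roots of $\chi_{k-1}\chi_{k+1}$ above $h$ is $2i-2$. Thus $w\coloneqq\zeta/\sqrt\gamma$ is smooth on $\Omega$ and $|w|^2=h-t$.

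The function $w$ depends only on $A^{(k+1)}$ and is $\UU(k-1)$-invariant. Hence it Poisson commutes with the coefficients of $\chi_{k+1}$ and $\chi_{k-1}$, and so with $h$. The flow of $t$ conjugates $A$ by $\exp(\pm2\pi\sqrt{-1}\,\tau\Pi)\oplus I$. It preserves $\Phi_\lambda$ and $\Pi$, and it rotates $w$ with period one. Therefore the flow of $|w|^2$ rotates $w$ with period one. This determines $\{w,\bar w\}$ on the dense set $w\neq0$. We conclude that $w$ or $\bar w$ is a Poisson map to the plane, with the area form for which $\{|w|^2\leq c\}$ has area $c$.

On $L(\uu)$ we have $|w|^2=\ell^+_\nu$ and $h-g=\ell^+_\nu+\ell^-_\nu>2\ell^+_\nu$. Choose $G_\tau$, compactly supported in $\{|w|^2<\ell_\nu^++\ell_\nu^-\}$, which displaces $\{|w|^2\leq\ell_\nu^+\}$ and satisfies $0\leq G_\tau\leq\ell^+_\nu+\varepsilon$. Let $\sigma$ be a cut-off function of the coefficients of $\chi_{k\pm1}$, equal to one near their values on $L(\uu)$. If its support is small, then $\sigma\,G_\tau(w)$ has compact support in $\Omega$. The flow of this Hamiltonian preserves $\chi_{k\pm1}$. Along trajectories starting on $L(\uu)$, it moves $w$ by the flow of $G_\tau$. Hence it displaces $L(\uu)$.
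\end{proof}

\begin{lemma}\label{lem_U2}
Let $K\subset\OO_\lambda$ be compact and let $B$ be a $2\times2$ principal submatrix of $A$. Suppose that on $K$ the diagonal entries of $B$ are constants $d>d'$, and the largest eigenvalue of $B$ is at most $d+\kappa$, where $\kappa>0$. Then $e(K)\leq\kappa$.
\end{lemma}

\begin{proof}
The traceless part of $B$ is a Poisson map to $\mathfrak{su}(2)^*\simeq\R^3$. We choose coordinates so that the norm is half the difference of the eigenvalues and the height is half the difference of the diagonal entries. Then the sphere of radius $\varrho$ is a symplectic leaf of area $2\varrho$. The image of $K$ has height $\delta\coloneqq(d-d')/2>0$ and norm at most $\varrho_0\coloneqq\delta+\kappa$. So it lies in the cone over the cap of height $\geq\delta$ in the sphere of radius $\varrho_0$.

This cap has area $\kappa$, which is less than half the area of the sphere. It is therefore displaced by some $G_\tau$ with $0\leq G_\tau\leq\kappa+\varepsilon$. Extend $G_\tau$ to $\R^3\setminus\{0\}$ homogeneously of degree one. The resulting flow commutes with dilations, so it displaces the cone. Multiply the extension by a radial cut-off function that equals one on $[\delta,\varrho_0]$ and is supported in $(0,(1+\varepsilon)\varrho_0)$. The pull-back to $\OO_\lambda$ displaces $K$ and takes values in $[0,(1+\varepsilon)(\kappa+\varepsilon)]$.
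\end{proof}

For the rest of this section, $\lambda=(a,0,\dots,0,-b)$.

\begin{lemma}\label{lem_reshape}
Suppose that $L(\uu)$ is Lagrangian, $1\leq m\leq n-1$, $s_{m+1}=r_{m+1}$ and $s_{m+2}<r_{m+2}$. Then $e(L(\uu))\leq s_{m+2}$.
\end{lemma}

\begin{proof}
A Hamiltonian on a coadjoint orbit of $\UU(m+2)$ extends to all Hermitian matrices with the same range. The pull-back of the extension under $A\mapsto A^{(m+2)}$ lifts its flow. So we may assume $N=m+2$. Write $x=s_{m+1}$ and $s=s_{m+2}$, so that $a=x+s<b$.

Let $B$ be the lower right $2\times2$ submatrix and $t$ its largest eigenvalue. Set
$$
Z\coloneqq\{A\in\OO_\lambda\mid A^{(m)}=0,\ A_{m+1,m+1}=0,\ 0<t<a\},\qquad G\coloneqq\UU(m)\times\UU(1)^2 .
$$
On $Z$, the diagonal entries of $B$ are $0$ and $a-b<0$. By Lemma~\ref{lem_U2}, it is enough to move $L(\uu)$ into $Z\cap\{t<s+\varepsilon\}$ by a Hamiltonian diffeomorphism. The norm of this diffeomorphism is irrelevant, because $e$ is invariant under it.

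First let $m=1$. Consider the GZ system built from the lower right corner. The set $Z$ lies over the interior of its polytope. There $A_{33}$, $\operatorname{tr}B$ and $t$ are action variables, and the first two generate the action of $G$ modulo the center. Hence the reduced space $\Sigma\coloneqq Z/G$ is a cylinder $(0,a)\times\R/\Z$ with area form $dt\wedge d\varphi$.

On $\{A_{11}=A_{22}=0\}$ we have $\Phi_{1,2}=|A_{12}|$ and $0\leq t\leq a$. If $t=0$, then $A_{23}=0$, and $0=\det A=(b-a)|A_{12}|^2$. If $t=a$, then $\operatorname{tr}B^2=\operatorname{tr}A^2$, so again $A_{12}=0$. Consequently, the set
$$
D\coloneqq\{A_{11}=A_{22}=0,\ \Phi_{1,2}\geq x\}
$$
is contained in $Z$. Now use the original GZ system, in which $A_{11}$, $\operatorname{tr}A^{(2)}$ and $\Phi_{1,2}$ are action variables. The part of $D/G$ where $\Phi_{1,2}<a$ is a cylinder of area $a-x=s$. The part where $\Phi_{1,2}=a$ is a single point, because the corresponding GZ fiber is a two-torus. Thus $D/G\subset\Sigma$ is a closed disk of area $s$ with boundary $L(\uu)/G$. Embedded closed disks of equal area in $\Sigma$ are Hamiltonian isotopic. So a compactly supported Hamiltonian isotopy moves $D/G$ into $\{t<s+\varepsilon\}$, and it lifts to $\OO_\lambda$.

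Now let $m\geq2$. By~\eqref{eq_pq}, the condition $A^{(m)}=0$ makes $(p_1,\dots,p_m)$ and $(\bar q_1,\dots,\bar q_m)$ parallel. Hence such an $A$ is $\UU(m)$-conjugate to a matrix supported in the lower right $3\times3$ corner. The conjugation changes neither $B$ nor $\Phi_{1,m+1}$, and the first row of that corner is non-zero if $t<a$. It follows that
$$
Z\simeq\UU(m)\times_{\UU(m-1)\times\UU(1)}Z_1,
$$
where $Z_1$ is the set $Z$ of the case $m=1$. In particular, $Z$ has codimension $2m$. The $G$-orbits in $Z$ have dimension $2m$ and lie in the kernel of $\omega|_Z$. So $Z$ is coisotropic with reduced space $\Sigma$, and $L(\uu)$ is the preimage of the same circle. The isotopy of $\Sigma$ lifts as before.
\end{proof}

\begin{proposition}\label{prop_upper}
For every $\uu\in\Delta_\lambda$, we have $e(L(\uu))\leq E(\uu)$.
\end{proposition}

\begin{proof}
Write $L=L(\uu)$. If $L$ is not Lagrangian, then $2\dim L<\dim\OO_\lambda$. Since $\UU(N)$ acts transitively, Sard's theorem shows that almost every element of $\UU(N)$ displaces $L$. Taking elements near the identity gives $e(L)=0$. Case (1) of Definition~\ref{def_E} follows from Lemma~\ref{lem_probe}.

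Let $m\geq1$. For $m+1\leq k\leq n$, the coordinate $u_{1,k}$ has $\ell^+=s_{k+1}$ and $\ell^-=s_k$. Its upper neighbors are distinct. Its lower neighbors $0$ and $x_{k-1}$ are distinct if $k\geq m+2$. Lemma~\ref{lem_probe} gives
\begin{align}
e(L)&\leq s_{k+1}&&\text{if $s_{k+1}<s_k$ and $m+1\leq k\leq n$,}\label{eq_down}\\
e(L)&\leq s_{k}&&\text{if $s_k<s_{k+1}$ and $m+2\leq k\leq n$.}\label{eq_up}
\end{align}
The same holds for the $r_k$.

In case (2), assume by the symmetry that $s_{m+1}<r_{m+1}$. The submatrix with indices $m,m+1$ has diagonal entries $0>s_{m+1}-r_{m+1}$. Its largest eigenvalue is at most $x_{m+1}=s_{m+1}$. So $e(L)\leq s_{m+1}$ by Lemma~\ref{lem_U2}. If $E(\uu)<s_{m+1}$, apply~\eqref{eq_down} at the first index where $(s_k)_{k>m}$ or $(r_k)_{k>m}$ takes the value $E(\uu)$.

In case (3), assume by the symmetry that $E=E(\uu)$ is one of $s_{m+2},\dots,s_N$. If these are not all equal, then~\eqref{eq_down} or~\eqref{eq_up} gives $e(L)\leq E$. So suppose that they all equal $E$. If $r_{m+2}>E$, apply Lemma~\ref{lem_reshape}. If $r_{m+2}=E$ and $r_{m+2},\dots,r_N$ are not all equal, apply~\eqref{eq_up} to the $r_k$. In the remaining situation $E<s_{m+1}$, because we are not in case (4). Then~\eqref{eq_down} applies with $k=m+1$.
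\end{proof}

\section{Floer theory of torus fibers}

We now prove rigidity over the interior of the polytope, using the following computation.

\begin{theorem}[{\cite[Sections 9 and 10]{NNU}}]\label{thm_NNU}
Let $\lambda$ be arbitrary and let $\uu$ be an interior point of $\Delta_\lambda$. For a suitable $J$, every non-constant stable disk with boundary on $L(\uu)$ has Maslov index at least two. There is one class of disks of index two for each facet of $\Delta_\lambda$. Its boundary is the inward normal of the facet, its area is the affine distance from $\uu$ to the facet, and its count is one.
\end{theorem}

Hence $\bb=0$ is a weak bounding cochain, and $\mm_0=W\cdot1$ with
$$
W=\sum_{\text{facets }\{u_\nu\geq u_{\nu'}\}}\frac{\yy_\nu}{\yy_{\nu'}} .
$$
Here $\yy_\nu=T^{u_\nu}$ for a constant coordinate. For a non-constant coordinate, the local system lets $\yy_\nu$ be any element of valuation $u_\nu$. By the divisor axiom, $\mm_1$ sends a basis of $H^1$ to the logarithmic derivatives $\yy_\nu\,\partial W/\partial\yy_\nu$. By Lemma~\ref{lem_criterion}, the fiber is $E$-rigid if these can be made to vanish modulo $T^E$.

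The next proof is a truncated form of the convexity argument for positive critical points, see \cite[Section 12]{NNU} and \cite{Judd,JR}.

\begin{proposition}\label{prop_tori}
For arbitrary $\lambda$ and interior $\uu$, the torus $L(\uu)$ is $E_0(\uu)$-rigid.
\end{proposition}

\begin{proof}
Write $E_0=E_0(\uu)$. For a non-constant $\nu$, the derivative $\yy_\nu\,\partial W/\partial\yy_\nu$ is a difference of two sums of monomials. The least valuations in these sums are $\ell^-_\nu$ and $\ell^+_\nu$. So the derivative vanishes modulo $T^{E_0}$ unless $\nu$ belongs to
$$
V_c\coloneqq\{\nu\mid\ell^+_\nu=\ell^-_\nu=c\}
$$
for some $c$ with $0<c<E_0$. Put $\yy_\nu=T^{u_\nu}e^{\xi_\nu}$, with $\xi_\nu=0$ outside these sets. We solve the equations for $\nu\in\bigcup_cV_c$ exactly.

Let $F_c\coloneqq\sum e^{\xi_\nu-\xi_{\nu'}}$, summed over the facets with $u_\nu-u_{\nu'}=c$. For $\nu\in V_c$, the equation divided by $T^c$ reduces modulo $\Lambda_+$ to $\partial F_c/\partial\xi_\nu=0$. The function $F_c$ involves only the variables in the sets $V_{c'}$ with $c'\leq c$.

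From any $\nu\in V_c$, one can pass to a larger coordinate through a facet with gap $c$, and repeat this until one leaves $V_c$. The same holds downwards. Hence, as a function of real variables $(\xi_\nu)_{\nu\in V_c}$, the function $F_c$ is proper and has positive definite Hessian. Minimizing for increasing values of $c$ solves the reduced system. Its Jacobian is block triangular with these Hessians on the diagonal, so it is invertible. Hensel's lemma lifts the solution to $\Lambda_0$.
\end{proof}

\begin{proposition}\label{prop_mone}
Let $\lambda=(a,0,\dots,0,-b)$ and let $\uu$ be an interior point with $m=1$. Then $L(\uu)$ is $E(\uu)$-rigid.
\end{proposition}

\begin{proof}
As in \cite[Section 5]{Kim}, we deform by the two divisors over the facets $u_{1,n}=a$ and $u_{n,1}=-b$. This multiplies the corresponding two terms of $W$ by arbitrary units of $\Lambda_0$. In the variables $U=\yy_{1,1}$, $S_2=\yy_{1,2}$, $R_2=\yy_{2,1}^{-1}$, and $S_k=\yy_{1,k}/\yy_{1,k-1}$, $R_k=\yy_{k-1,1}/\yy_{k,1}$ for $k\geq3$, we get
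$$
W=(1+U^{-1})S_2+(1+U)R_2+\sum_{k=3}^N(S_k+R_k).
$$
Here $U,S_k,R_k$ are arbitrary elements of valuations $0,s_k,r_k$. Up to sign, the logarithmic derivatives are
$$
U^{-1}S_2-UR_2,\quad(1+U^{-1})S_2-S_3,\quad(1+U)R_2-R_3,\quad S_k-S_{k+1},\quad R_k-R_{k+1},
$$
where $3\leq k\leq n$.

In cases (2) and (3) of Definition~\ref{def_E}, take $U=-1$, $S_k=T^{s_k}$ and $R_k=T^{r_k}$. Then all derivatives vanish modulo $T^{E(\uu)}$.

Case (4) is the one treated in \cite{Kim,CKObulk}. Choose a unit $U$ such that $1+U$ has valuation $s-s_2$. Put $R_2=T^{s_2}$ and $S_2=U^2R_2$. For $k\geq3$, put $S_k=(1+U^{-1})S_2$ and $R_k=(1+U)R_2$. This is a critical point.
\end{proof}

\section{Floer theory of non-torus fibers}

In this last section, $\lambda=(a,0,\dots,0,-b)$ and $L=L(\uu)$ is Lagrangian with $m\geq2$. We write $x=s_{m+1}$, $y=r_{m+1}$ and $l=n-m$.

\subsection{A partial degeneration}

For $0\leq\epsilon\leq1$, consider the hypersurface
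$$
\XX_\epsilon\coloneqq\Big\{\sum_{k\leq m+1}p_kq_k+\epsilon\sum_{k\geq m+2}p_kq_k=0\Big\}\subset\CP^n\times\CP^n .
$$
Write $p'=(p_1,\dots,p_m)$ and $q'=(q_1,\dots,q_m)$, and normalize $\|p\|^2=a$, $\|q\|^2=b$. Let $L_0\subset\XX_0$ be the set of points with
\begin{equation}\label{eq_L0}
p'=\sqrt{y/x}\;p_{m+1}v,\quad q'=-\sqrt{x/y}\;q_{m+1}\bar v,\quad|p_k|^2=s_k,\quad|q_k|^2=r_k\quad(k\geq m+2)
\end{equation}
for some unit vector $v\in\C^m$. The vector $v$ and the arguments of $p_k/p_{m+1}$ and $q_k/q_{m+1}$ identify $L_0$ with $S^{2m-1}\times T^{2l}$.

\begin{lemma}\label{lem_degen}
There are symplectomorphisms $\psi_\epsilon\colon\OO_\lambda\to\XX_\epsilon$, $0<\epsilon\leq1$, such that the embeddings $\psi_\epsilon|_L$ extend smoothly to $\epsilon=0$. The limit is a diffeomorphism from $L$ onto $L_0$. Moreover, $L(\uu)$ depends smoothly on $\uu$ in the relative interior of its face.
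\end{lemma}

\begin{proof}
Consider the hypersurfaces $\sum\tau_kp_kq_k=0$ with $\tau_1=\dots=\tau_{m+1}=1$. Their singular points satisfy $A^{(m+1)}=0$, and there are none if all $\tau_k$ are non-zero. Starting from $\tau=(1,\dots,1)$, decrease $\tau_N$ to $\epsilon$, then $\tau_{N-1}$, and so on down to $\tau_{m+2}$. Let $\psi_\epsilon$ be the symplectic parallel transport along this path.

While $\tau_k$ moves, the family is $\UU(k-1)$-invariant, so the transport preserves $A^{(k-1)}$. In particular, $A^{(m+1)}$ is preserved throughout. Hence $\psi_0$ is defined on the open set $\{A^{(m+1)}\neq0\}\supset L$, and is a diffeomorphism onto its image. On this set $\psi_\epsilon$ depends smoothly on $\epsilon\in[0,1]$.

Let $\epsilon=0$ and follow a point of $L$. When $\tau_k$ reaches zero, we have $\sum_{j<k}p_jq_j=0$. By~\eqref{eq_pq}, the extreme eigenvalues of $A^{(k-1)}$ are then $\sum_{j<k}|p_j|^2$ and $-\sum_{j<k}|q_j|^2$. So these sums equal $x_{k-1}$ and $y_{k-1}$. They keep their values afterwards, because the later families are invariant under rotating $p_j$ and $q_j$ separately for $j\geq k$.

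At the end, therefore, $|p_k|^2=s_k$ and $|q_k|^2=r_k$ for $k\geq m+2$, while
$$
\|p'\|^2+|p_{m+1}|^2=x,\qquad\|q'\|^2+|q_{m+1}|^2=y .
$$
Since $A^{(m)}=0$, the vector $\bar q'$ is a unit multiple of $p'$. The equation of $\XX_0$ gives $\|p'\|^2=|p_{m+1}q_{m+1}|$. Hence $\|p'\|^2=xy/(x+y)$, and~\eqref{eq_L0} follows. Thus $\psi_0$ embeds $L$ into the connected manifold $L_0$ of the same dimension, so it is onto. The last assertion holds because $\psi_0$ is the same for all $\uu$ in the relative interior of the face.
\end{proof}

\subsection{Holomorphic disks}

Fix a small $\epsilon>0$ and identify $(\OO_\lambda,L)$ with $(\XX_\epsilon,\psi_\epsilon(L))$. We use the complex structure of $\XX_\epsilon$. By Lemma~\ref{lem_degen}, $L$ is disjoint from the divisors $\{p_k=0\}$ and $\{q_k=0\}$ for $k\geq m+1$. Let $\eta\in H^{2m-1}$ be the pull-back of the integral generator under $v\colon L\simeq L_0\to S^{2m-1}$.

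\begin{lemma}\label{lem_disks}
If $\epsilon$ is small enough, the following hold.
\begin{enumerate}
\item The group $H_2(\OO_\lambda,L;\Z)$ has a basis $\alpha_k,\beta_k$ $(m+1\leq k\leq N)$ dual to the divisors $\{p_k=0\},\{q_k=0\}$. The areas are $s_k,r_k$. The Maslov indices are $2m$ for $k=m+1$ and $2$ for $k\geq m+2$. The boundaries $\partial\alpha_k,\partial\beta_k$ with $k\geq m+2$ form a basis of $H_1(L;\Z)$, and $\sum_k\partial\alpha_k=\sum_k\partial\beta_k=0$.
\item The class of a holomorphic disk or sphere is a non-negative combination of this basis.
\item We have $\mm_{0,\alpha_k}=\pm1$ for $k\geq m+2$, and $\mm_{1,\alpha_{m+1}}(\eta)=\pm1$. The same holds for the $\beta_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $k\geq m+2$, take a point of $L_0$ and multiply $p_k$ by the variable $\zeta$ of the unit disk. This gives a disk in the smooth locus of $\XX_0$, with area $s_k$ and Maslov index two. It meets $\{p_k=0\}$ once and misses the other divisors. Deform it to a smooth disk in $(\XX_\epsilon,\psi_\epsilon(L))$, and call its class $\alpha_k$. The area is independent of $\epsilon>0$, because $\psi_\epsilon$ is symplectic. So it equals $s_k$ by continuity. Define $\beta_k$ in the same way.

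The boundaries of these classes form a basis of $H_1(L)$. The map $H_2(L)\to H_2(\OO_\lambda)$ is zero, since $L$ misses a hyperplane of each factor. Hence these classes and the lines of the two factors form a basis of $H_2(\OO_\lambda,L)$. The lines have areas $a,b$ and Maslov index $2n$. Define $\alpha_{m+1}$ and $\beta_{m+1}$ by requiring that $\sum\alpha_k$ and $\sum\beta_k$ be the two lines.

(2) For disks this is positivity of intersections. For spheres it holds because the divisors are pulled back from hyperplanes. The same argument applies in $\XX_0$.

(3) By (2), a stable map in a basis class has exactly one non-constant component. So the numbers in question are signed counts of disks with one or two boundary constraints. For $\alpha_k$ with $k\geq m+2$, one marked point goes to a generic point $P\in L$. For $\alpha_{m+1}$, a second marked point goes to $\{v=v'\}$ for a generic $v'\neq v(P)$. This last condition excludes a sphere attached to a constant disk, as well as colliding marked points.

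We first count in $(\XX_0,L_0)$. Along a disk, the functions $p_k/p_{m+1}$ and $q_k/q_{m+1}$ $(k\geq m+2)$ have constant modulus on the boundary. So they are determined up to phases by their zeros and poles. The meromorphic maps
$$
V\coloneqq\sqrt{x/y}\;p'/p_{m+1},\qquad V'\coloneqq-\sqrt{y/x}\;q'/q_{m+1}
$$
satisfy $V'=\overline V$ and $\|V\|=1$ on the boundary.

In the class $\alpha_k$ with $k\geq m+2$, both maps are holomorphic, hence constant. So the only disk through $P$ is the one in (1).

In the class $\alpha_{m+1}$, place the zero of $p_{m+1}$ at $\zeta=0$. Then $V$ has at most a simple pole there and $V'$ is holomorphic. Comparing Fourier series gives
$$
V=v_0+v_1\zeta^{-1},\qquad v_0\perp v_1,\qquad\|v_0\|^2+\|v_1\|^2=1 .
$$
Conversely, each such $V$ with $v_1\neq0$, together with a choice of phases, defines a disk in this class. Its boundary runs once around the circle cut out on $S^{2m-1}$ by the complex line $v_0+\C v_1$. Exactly one complex line passes through $v(P)$ and $v'$, and $P$ fixes the phases. So again there is exactly one disk.

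On all these disks $q_{m+1}\neq0$, so they lie in the smooth locus of $\XX_0$. The group $\UU(m)\times T^{2l}$ acts holomorphically on $\XX_0$ and transitively on $L_0$. Hence the disks are Fredholm regular \cite[Section 3]{EL}. By Sard's theorem, generic constraints cut them out transversally.

Finally we pass to $\XX_\epsilon$, as in \cite[Section 9]{NNU}. By Gromov compactness in $\CP^n\times\CP^n$, constrained disks in $\XX_\epsilon$ subconverge as $\epsilon\to0$ to a constrained stable map in $\XX_0$. This limit has one non-constant component, so it is the disk found above. By the implicit function theorem, there is exactly one constrained disk for small $\epsilon$, and it is transversal. The classes $\beta_k$ are treated by exchanging $p$ and $q$.
\end{proof}

\subsection{A bounding cochain of higher degree}

Consider the ring
$$
\mathcal R\coloneqq\C[[z,S_{m+1},R_{m+1},\dots,S_N,R_N]]
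$$
with maximal ideal $\nn$. The \emph{order} of a monomial is the sum of its exponents. Its \emph{degree} is defined by $\deg S_k=\deg R_k=\mu(\alpha_k)$ and $\deg z=2-2m$. Put $\rho(\alpha_k)=\pm S_k$ and $\rho(\beta_k)=\pm R_k$, with the signs of Lemma~\ref{lem_disks}(3). By Lemma~\ref{lem_disks}(2), the operations $\mm_k=\sum\rho(\beta)\mm_{k,\beta}$ are defined on $H\otimes\mathcal R$ and have degree $2-k$.

\begin{proposition}\label{prop_koszul}
There is $\bb\in H\otimes\nn$, homogeneous of degree one, such that $\mm_0^\bb=W\cdot1$ for a series $W\in\mathcal R$ of degree two with
\begin{equation}\label{eq_W}
W\equiv W_0\coloneqq z(S_{m+1}+R_{m+1})+\sum_{k\geq m+2}(S_k+R_k)\mod\nn^3 .
\end{equation}
Moreover, $\bb\equiv z\eta'$ modulo $\nn^2$, where $\eta'\in H^{2m-1}$ and $H^1$ together generate $H$.
\end{proposition}

\begin{proof}
For degree reasons, $\mm_0=\sum_{k\geq m+2}(S_k+R_k)\cdot1$. So $\mm_1$ is a differential and a derivation of $\mm_2$. Let $d$ be the part of $\mm_1$ of order one. Then $d^2=0$, and $d$ is a derivation of the cup product, up to signs that depend only on parity.

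Let $\theta_k,\theta_k'\in H^1$ $(k\geq m+2)$ be the basis dual to $\partial\alpha_k,\partial\beta_k$. The divisor axiom and Lemma~\ref{lem_disks}(3) give
$$
d\theta_k=S_k,\qquad d\theta'_k=R_k,\qquad d\eta=S_{m+1}+R_{m+1}+\pi .
$$
Here $\pi$ is linear in the $S_k,R_k$ with $k\geq m+2$. Its coefficients lie in $H^{2m-2}$, which is contained in the subalgebra $H'$ generated by $H^1$. On $H'\otimes\C[S_k,R_k\mid k\geq m+2]$, the map $d$ is a Koszul differential, so it is exact in positive exterior degree. Since $d\pi=d^2\eta=0$ and $2m-2>0$, we can write $\pi=d\pi'$ with $\pi'\in H'$ of degree $2m-1$.

Put $\eta'\coloneqq\eta-\pi'$. Then $H$ is the exterior algebra on $\theta_k,\theta_k',\eta'$, and $d$ sends these generators to the independent linear forms $S_k$, $R_k$, $S_{m+1}+R_{m+1}$. Thus $(H\otimes\mathcal R,d)$ is the Koszul complex of a regular sequence. In particular,
\begin{equation}\label{eq_exact}
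\text{every $d$-closed element of $H^{>0}\otimes\mathcal R$ is $d$-exact.}
\end{equation}

Start with $\bb=z\eta'$. By property (b), we have $\mm_0^\bb\equiv\mm_0+z\,d\eta'=W_0\cdot1$ modulo $\nn^3$.

Suppose inductively that $\bb\equiv z\eta'$ modulo $\nn^2$ has degree one, and that the $H^{>0}$-component of $\mm_0^\bb$ has order at least $w\geq3$. Let $o$ be the part of this component of order exactly $w$. Since $\bb$ is odd and the cup product is graded commutative, $\mm_1^\bb\equiv d$ modulo $\nn^2$. Also $\mm_1^\bb(1)=0$. So the $A_\infty$-relation $\mm_1^\bb(\mm_0^\bb)=0$ gives $do=0$ in order $w+1$.

By~\eqref{eq_exact}, we have $o=dc$ for some $c$ of order $w-1\geq2$ and degree one. Terms containing $c$ at least twice have order at least $2w-2\geq w+1$. Therefore
$$
\mm_0^{\bb-c}\equiv\mm_0^\bb-dc\mod\nn^{w+1},
$$
and replacing $\bb$ by $\bb-c$ raises $w$. The process converges $\nn$-adically and does not change $\mm_0^\bb$ modulo $\nn^3$.
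\end{proof}

For $k\geq m+2$, define derivations of $\mathcal R$ by
$$
D_k\coloneqq S_k\partial_{S_k}-S_{m+1}\partial_{S_{m+1}},\qquad D_k'\coloneqq R_k\partial_{R_k}-R_{m+1}\partial_{R_{m+1}} .
$$
By Lemma~\ref{lem_disks}(1), we have $D_k\rho(\beta)=\langle\theta_k,\partial\beta\rangle\rho(\beta)$, and likewise for $D'_k$ and $\theta_k'$. Differentiating $\mm_0^\bb=W\cdot1$ and using the divisor axiom, we obtain
\begin{equation}\label{eq_deriv}
\mm_1^\bb(\theta_k+D_k\bb)=D_kW,\qquad\mm_1^\bb(\theta'_k+D'_k\bb)=D'_kW,\qquad\mm_1^\bb(\partial_z\bb)=\partial_zW .
\end{equation}
Modulo $\nn$, the arguments on the left are the generators $\theta_k,\theta'_k,\eta'$.

\begin{proposition}\label{prop_nontorus}
The fiber $L=L(\uu)$ is $E(\uu)$-rigid.
\end{proposition}

\begin{proof}
Substitute for $S_k,R_k$ elements of $\Lambda$ with valuations $s_k,r_k$, and for $z$ an element of $\Lambda_+$. All the series converge, $\rho$ becomes a weight, and $\bb$ becomes a weak bounding cochain in $H^{\mathrm{odd}}\otimes\Lambda_+$. By Lemma~\ref{lem_criterion} and~\eqref{eq_deriv}, it suffices to make $D_kW$, $D'_kW$ and $\partial_zW$ vanish modulo $T^{E(\uu)}$.

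First take $z=0$, $S_k=T^{s_k}$ and $R_k=-T^{r_k}$. Since $W$ has degree two, we get
$$
D_kW=S_k,\qquad D'_kW=R_k,\qquad\partial_zW=T^x-T^y+Q,
$$
where $Q$ is a form of order $m$ in the $S_k,R_k$ with $k\geq m+2$. This settles cases (2) and (3) of Definition~\ref{def_E}. It also settles case (4) when $m=n$, since then $Q=0$.

It remains to treat case (4) with $l\geq1$. Here $x=y\leq s$. Assume first that $x<s$, and put
$$
z=T^{s-x},\quad S_{m+1}=T^x,\quad R_{m+1}=-T^x(1+\xi_0),\quad S_k=T^s(1+\xi_k),\quad R_k=-T^s(1+\xi'_k)
$$
with unknowns $\xi_0,\xi_k,\xi_k'\in\Lambda_+$. The monomials of $W_0$ have valuation $s$. We claim that every other monomial of degree two has larger valuation.

Consider such a monomial of order $j$ in $z$, order $i$ in $S_{m+1},R_{m+1}$, and order $h$ in the other variables. It satisfies $mi+h=1+j(m-1)$ and has valuation $j(s-x)+ix+hs$. If $h\geq1$, this exceeds $s$ unless $(j,i,h)=(0,0,1)$. If $h=0$, then $i,j\geq1$ because $m\geq2$. So the valuation exceeds $s$ unless $(j,i,h)=(1,1,0)$. This proves the claim.

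Only finitely many monomials have valuation below a given bound. Hence there is $\delta>0$ such that
$$
T^{-s}D_kW\equiv\xi_k,\qquad T^{-s}D'_kW\equiv\xi_0-\xi'_k,\qquad T^{-s}z\,\partial_zW\equiv-\xi_0
$$
modulo $T^\delta$ times convergent series in $\xi$ with coefficients in $\Lambda_0$. The critical point equations thus take the form $\xi=T^\delta F(\xi)$. The right side is a contraction of $\Lambda_0^{2l+1}$, so there is a solution, and it lies in $\Lambda_+^{2l+1}$. Therefore $L$ is $\infty$-rigid.

Finally let $x=s$, and suppose that $\phi(L)$ is transversal to $L$. Increase $s$ slightly and decrease $x=a-ls$ accordingly. This gives a point $\uu'$ in the same open face, to which the previous paragraph applies. By Lemma~\ref{lem_degen}, the fiber $L(\uu')$ is $C^1$-close to $L$. So $\phi(L(\uu'))$ meets $L(\uu')$ transversally in $\#(L\cap\phi(L))$ points, and this number is at least $\dim H$.
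\end{proof}

\begin{thebibliography}{99}

\bibitem{Bre} J. Brendel, \emph{Real Lagrangian tori and versal deformations}, arXiv:2002.03696.

\bibitem{BPou} J. Brendel and A. Piccirilli, \emph{On Lagrangians of Oakley--Usher type}, arXiv:2607.15136.

\bibitem{BPquad} J. Brendel and A. Piccirilli, \emph{Lagrangian tori in the three-dimensional quadric and mirror symmetry}, arXiv:2611.10108.

\bibitem{Che} Yu. V. Chekanov, \emph{Lagrangian intersections, symplectic energy, and areas of holomorphic curves}, Duke Math. J. \textbf{95} (1998).

\bibitem{Cho} C.-H. Cho, \emph{Non-displaceable Lagrangian submanifolds and Floer cohomology with non-unitary line bundle}, J. Geom. Phys. \textbf{58} (2008).

\bibitem{CK} Y. Cho and Y. Kim, \emph{Monotone Lagrangians in flag varieties}, arXiv:1801.07554.

\bibitem{CKOfib} Y. Cho, Y. Kim, and Y.-G. Oh, \emph{Lagrangian fibers of Gelfand--Cetlin systems}, Adv. Math. \textbf{372} (2020), arXiv:1911.04132.

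\bibitem{CKObulk} Y. Cho, Y. Kim, and Y.-G. Oh, \emph{A critical point analysis of Landau--Ginzburg potentials with bulk in Gelfand--Cetlin systems}, Kyoto J. Math. \textbf{61} (2021), arXiv:1911.04302.

\bibitem{EL} J. D. Evans and Y. Lekili, \emph{Floer cohomology of the Chiang Lagrangian}, Selecta Math. \textbf{21} (2015), arXiv:1401.4073.

\bibitem{Fuk} K. Fukaya, \emph{Cyclic symmetry and adic convergence in Lagrangian Floer theory}, Kyoto J. Math. \textbf{50} (2010), arXiv:0907.4219.

\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta, and K. Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Stud. Adv. Math. \textbf{46}, 2009.

\bibitem{FOOOtoric} K. Fukaya, Y.-G. Oh, H. Ohta, and K. Ono, \emph{Lagrangian Floer theory on compact toric manifolds II: bulk deformations}, Selecta Math. \textbf{17} (2011), arXiv:0810.5654.

\bibitem{FOOOpoly} K. Fukaya, Y.-G. Oh, H. Ohta, and K. Ono, \emph{Displacement of polydisks and Lagrangian Floer theory}, J. Symplectic Geom. \textbf{11} (2013), arXiv:1104.4267.

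\bibitem{GS} V. Guillemin and S. Sternberg, \emph{The Gelfand--Cetlin system and quantization of the complex flag manifolds}, J. Funct. Anal. \textbf{52} (1983).

\bibitem{HZ} H. Hofer and E. Zehnder, \emph{Symplectic invariants and Hamiltonian dynamics}, Birkh\"auser, 1994.

\bibitem{Judd} J. Judd, \emph{Tropical critical points of the superpotential of a flag variety}, arXiv:1606.06883.

\bibitem{JR} J. Judd and K. Rietsch, \emph{The tropical critical point and mirror symmetry}, arXiv:1911.04463.

\bibitem{Kim} Y. Kim, \emph{On non-displaceable Lagrangian submanifolds in two-step flag varieties}, arXiv:2308.01636.

\bibitem{McD} D. McDuff, \emph{Displacing Lagrangian toric fibers via probes}, Proc. Sympos. Pure Math. \textbf{82}, 2011.

\bibitem{NNU} T. Nishinou, Y. Nohara, and K. Ueda, \emph{Toric degenerations of Gelfand--Cetlin systems and potential functions}, Adv. Math. \textbf{224} (2010), arXiv:0810.3470.

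\bibitem{NU} Y. Nohara and K. Ueda, \emph{Floer cohomologies of non-torus fibers of the Gelfand--Cetlin system}, J. Symplectic Geom. \textbf{14} (2016), arXiv:1409.4049.

\bibitem{Pab} M. Pabiniak, \emph{Displacing Lagrangians in the manifolds of full flags in $\C^3$}, arXiv:1210.2000.

\bibitem{ST} J. P. Solomon and S. B. Tukachinsky, \emph{Point-like bounding chains in open Gromov--Witten theory}, Geom. Funct. Anal. \textbf{31} (2021).

\bibitem{Sun} Y. Sun, \emph{Displacement energy of Lagrangian 3-spheres}, arXiv:1911.03516.

\bibitem{Yuan} H. Yuan, \emph{Family Floer program and non-archimedean SYZ mirror construction}, arXiv:2003.06106.

\end{thebibliography}

\end{document}
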